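\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cf}{{\rm cf}}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\Pol}{{\rm Pol}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Seq}{{\rm Seq}}
\newcommand{\pair}{{\rm pr}}
\newcommand{\ap}{{\rm ap}}
\newcommand{\lv}{{\rm lv}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\ran}{{\rm ran}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\Then}{{\underline{Then}}}
\newcommand{\pf}{\par\noindent\emph{Proof}.\newline}
\newcommand{\qedref}[1]{\par\hfill$\square_{\ref{#1}}$\par\medskip}

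\title{Maximal clones for singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the lattice of clones on a strong limit singular cardinal is dually atomic, and that dual atomicity at $\aleph_\omega$ is independent of ZFC. The same method shows that the cofinality of the symmetric group on a singular cardinal $\lambda$ can exceed $\lambda^+$.
\end{abstract}

\maketitle

\section{introduction}

A clone on a set $X$ is a family of finitary operations on $X$ which contains the projections and is closed under composition. The clones form a lattice $\Cl(X)$, whose top is the family $\Op_X$ of all operations and whose coatoms are called maximal clones. For finite $X$ this lattice is \emph{dually atomic}, i.e., every proper clone is included in a maximal one. The classical completeness criteria rest on this fact.

Gavrilov \cite{Gav} asked in 1959 whether the same holds on a countable set, and the question for arbitrary infinite sets is Problem P8 of P\"oschel and Kalu\v{z}nin \cite[p.~91]{PK}. Goldstern and Shelah \cite{GoSh1}, \cite{GoSh2} proved that $\Cl(\lambda)$ is not dually atomic if $\lambda$ is regular and $2^\lambda=\lambda^+$. Problem G of Goldstern and Pinsker \cite{GP} asks whether $\Cl(\lambda)$ is dually atomic for singular $\lambda$, and whether either answer is at least consistent. The recent survey \cite{Sz} describes this case as completely open.

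We answer Problem G, and add an application to groups.
\begin{enumerate}
\item [$(\aleph)$] If $\lambda$ is a strong limit singular cardinal then $\Cl(\lambda)$ is dually atomic (Theorem \ref{mt}). This is a theorem of ZFC. As far as we know, no infinite set was previously known to have this property, even consistently.
\item [$(\beth)$] Over a model of GCH, dual atomicity at any given singular cardinal can be destroyed by a ccc forcing (Corollary \ref{indep}).
\item [$(\gimel)$] Let $c(\Sym(\lambda))$ be the least length of a chain of proper subgroups with union $\Sym(\lambda)$. Relative to large cardinals, $c(\Sym(\lambda))>\lambda^+$ is consistent for singular $\lambda$ (Corollary \ref{symcor}).
\end{enumerate}
The last item answers a question of Sharp and Thomas \cite{ST}, who obtained such values for regular uncountable $\lambda$. For measurable $\lambda$ see \cite{FZ}.

The method comes from the work of Garti and Shelah \cite{GaSh} on the ultrafilter number. They cut a subset of a strong limit singular $\lambda$ into $\cf(\lambda)$ pieces, replace each piece by an index, and control the resulting short sequence by cofinal families in two products. We treat operations in this way. The reduction to short sequences yields $(\aleph)$, and together with the two products it yields $(\gimel)$. For $(\beth)$ we use an ultrafilter with a small base, this time on $\omega$.

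Three published results will be needed. The first is due to Blass and Shelah \cite{BS}.

\begin{theorem}
\label{bs} Small $\mathfrak{u}$ and large $\mathfrak{d}$. \newline
Assume GCH, and let $\nu<\delta$ be uncountable regular cardinals. \newline
\Then\ $\mathfrak{u}=\nu$ and $\mathfrak{d}=\delta$ in some ccc forcing extension.
\end{theorem}

The second goes back to Woodin, and a proof appears in Merimovich \cite{Mer}.

\begin{theorem}
\label{gap} Gap two everywhere. \newline
Relative to large cardinals, it is consistent that $2^\mu=\mu^{++}$ for every infinite cardinal $\mu$.
\end{theorem}

The third is due to Macpherson and Neumann \cite{MN}.

\begin{theorem}
\label{mn} Generating the symmetric group. \newline
Let $\Omega$ be an infinite set.
\begin{enumerate}
\item [$(\aleph)$] $c(\Sym(\Omega))>|\Omega|$.
\item [$(\beth)$] Suppose $\Sigma\subseteq\Omega$, $|\Sigma|=|\Omega\setminus\Sigma|$, and every permutation of $\Sigma$ extends to a member of the subgroup $G\leq\Sym(\Omega)$. Then $G$ together with one more element generates $\Sym(\Omega)$.
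\end{enumerate}
\end{theorem}

We fix some notation. The clone generated by $F$ is $\langle F\rangle$, and constants are regarded as unary operations. For $R\subseteq{}^IX$, the clone $\Pol(R)$ consists of the operations under whose coordinatewise action $R$ is closed. A clone which contains every unary operation and one injective binary operation equals $\Op_X$, since a tuple can be coded by a single element (this observation is Sierpi\'nski's). $H(\mu)$ is the family of sets whose transitive closure has size less than $\mu$. A base of an ultrafilter $U$ is a family $\mathcal{A}\subseteq U$ such that each member of $U$ includes a member of $\mathcal{A}$. The least size of a base of a non-principal ultrafilter on $\omega$ is $\mathfrak{u}$, and the least size of a dominating family in ${}^\omega\omega$ is $\mathfrak{d}$. We write $f\leq_U g$ if $\{i:f(i)\leq g(i)\}\in U$, and similarly for $<_U$.

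\section{Strong limit cardinals}

All our maximal clones come from the following known fact, see \cite{GP}.

\begin{claim}
\label{zorn} Finitely many missing operations. \newline
Suppose $D\neq\Op_X$ is a clone, $F$ is finite and $\langle D\cup F\rangle=\Op_X$. \newline
\Then\ $D$ is included in a maximal clone.
\end{claim}

\pf
A clone above $D$ is proper iff it does not include $F$. As $F$ is finite, this property passes to unions of chains, and Zorn's lemma applies.
\qedref{zorn}

Let $\lambda$ be a strong limit cardinal with $\kappa=\cf(\lambda)<\lambda$, and let $\langle\lambda_i:i<\kappa\rangle$ be an increasing sequence of cardinals above $\kappa$ with limit $\lambda$. Put
$$
X_i=H(\lambda_i^+),\qquad X=H(\lambda)=\bigcup_{i<\kappa}X_i .
$$
Since $|X_i|=2^{\lambda_i}<\lambda$ we have $|X|=\lambda$, so we may work on $X$ instead of $\lambda$. Every subset of an $X_i$ is an element of $X$. In particular, $X$ contains each function from $\kappa$ into $\kappa$, and each subset of $X$ of size less than $\kappa$.

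\begin{definition}
\label{rich} Rich clones.
\begin{enumerate}
\item [$(\aleph)$] The \emph{basic operations} on $X$ are $\pair$, $\lv$ and $\ap$. Here $\pair(x,y)$ is the ordered pair of $x$ and $y$, and $\lv(x)=\min\{i<\kappa:x\in X_i\}$. We let $\ap(p,x)=p(x)$ if $p$ is a function with $x\in\dom(p)$, and $\ap(p,x)=\emptyset$ otherwise.
\item [$(\beth)$] A clone on $X$ is \emph{rich} if it contains the basic operations and all the constants.
\item [$(\gimel)$] For a clone $D$ let $\Seq(D)=\{f\rest\kappa: f\in D\text{ is unary}\}$.
\end{enumerate}
\end{definition}

Note that a function which is an element of $X$ extends to a member of every rich clone. An arbitrary operation is recovered from $\kappa$-sequences of such functions:

\begin{lemma}
\label{short} Short sequences suffice. \newline
Suppose the clone $D$ contains the basic operations, and $\Seq(D)={}^\kappa X$. \newline
\Then\ $D=\Op_X$.
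\end{lemma}

\pf
As $\pair\in D$, it is enough to show that every $f:X\rightarrow X$ is in $D$. Let $m(x)=\max\{\lv(x),\lv(f(x))\}$. For $i<\kappa$ let
$$
z(i)=m\rest X_i,\qquad y(i)=f\cap(X_i\times X_i).
$$
Both are subsets of $X_i$, so $z,y\in{}^\kappa X$. Choose unary $\tilde z,\tilde y\in D$ which extend them. For every $x\in X$ we have
$$
m(x)=\ap(\tilde z(\lv(x)),x),\qquad f(x)=\ap(\tilde y(m(x)),x).
$$
The first equation puts $m$ in $D$, and then the second puts $f$ in $D$.
\qedref{short}

This leads to the main result.

\begin{theorem}
\label{mt} Dual atomicity. \newline
Assume that:
\begin{enumerate}
\item [$(\alpha)$] $\lambda$ is singular,
\item [$(\beta)$] $2^\mu<\lambda$ for every $\mu<\lambda$.
\end{enumerate}
\Then\ every proper clone on a set of size $\lambda$ is included in a maximal clone.
\end{theorem}

\pf
Let $C$ be a proper clone on $X$. Let $D$ be generated by $C$, the basic operations and the constant $\emptyset$. If $D=\Op_X$ then Claim \ref{zorn} applies to $C$, so assume $D\neq\Op_X$. By the same claim, it suffices to find a proper clone $D'\supseteq D$ which generates $\Op_X$ together with one more operation.

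\medskip
\emph{Stage A}: We may assume that $D$ is rich.

Let $S$ be the set of $a\in X$ such that the constant $a$ is in $D$, and suppose that $b\in X\setminus S$. Let $D'$ consist of the operations under which $S$ is closed. Then $D\subseteq D'$, and the constant $b$ is not in $D'$ because $S$ is not empty. Given an operation $f$, let $f'(\bar x,v)$ be $f(\bar x)$ if $v=b$, and $v$ otherwise. Then $f'\in D'$ and $f(\bar x)=f'(\bar x,b)$. So $D'$ and the constant $b$ generate $\Op_X$.

\medskip
From now on $D$ is rich. Let $R=\Seq(D)$ and $D'=\Pol(R)$. Since $D$ is closed under composition, $D\subseteq D'$. By Lemma \ref{short} there is a sequence $y\in{}^\kappa X\setminus R$. A unary operation which extends $y$ takes the sequence ${\rm id}\rest\kappa\in R$ to $y$, so $D'$ is proper.

For $i<\kappa$ let $t_i=y\rest i$. These are distinct elements of $X$. Put $T=\{t_i:i<\kappa\}$.

\medskip
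\emph{Stage B}: $|T\cap\ran(r)|<\kappa$ for every $r\in R$.

Suppose that this fails for $r=g\rest\kappa$, where $g\in D$. Then for each $i<\kappa$ we can choose $p(i)<\kappa$ such that $r(p(i))=t_j$ for some $j>i$. The function $p$ is an element of $X$, so the operation
$$
x\mapsto\ap(g(\ap(p,x)),x)
$$
belongs to $D$. Its value at each $i<\kappa$ is $y(i)$. Hence $y\in R$, a contradiction.

\medskip
\emph{Stage C}: $D'$ and one more operation generate $\Op_X$.

For $w\in{}^\kappa X$ define $f_w:X\rightarrow X$ by $f_w(t_i)=w(i)$ for $i<\kappa$, and $f_w(x)=\emptyset$ for $x\notin T$. We check that $f_w\in D'$. Let $r=g\rest\kappa$ with $g\in D$, and let $q=f_w\rest(T\cap\ran(r))$. By Stage B we have $|q|<\kappa$, so $q\in X$. The operation $x\mapsto\ap(q,g(x))$ is in $D$, and its restriction to $\kappa$ is $f_w\circ r$. Thus $f_w\circ r\in R$, as needed.

Fix a unary operation $t$ with $t(i)=t_i$ for all $i<\kappa$. For every $w\in{}^\kappa X$ the operation $f_w\circ t$ extends $w$. So $\Seq(\langle D'\cup\{t\}\rangle)={}^\kappa X$, and Lemma \ref{short} gives $\langle D'\cup\{t\}\rangle=\Op_X$.
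\qedref{mt}

For example, ZFC proves that $\Cl(\beth_\omega)$ is dually atomic. Under GCH the problem is now solved for all infinite sets:

\begin{corollary}
\label{gch} The picture under GCH. \newline
Assume GCH, and let $\lambda$ be an infinite cardinal. \newline
\Then\ $\Cl(\lambda)$ is dually atomic iff $\lambda$ is singular.
\end{corollary}

\pf
A singular $\lambda$ is a strong limit, so Theorem \ref{mt} applies. The regular case is the theorem of \cite{GoSh1}, \cite{GoSh2} stated in the introduction.
\qedref{gch}

\section{A small ultrafilter}

Our next goal is to show that assumption $(\beta)$ cannot be dropped from Theorem \ref{mt}. We measure an operation on $\lambda$ by its growth on $\omega$. The growth functions $\bar e$, the functions $h_A$, and the use of $\min$ to recover a function from an upper bound are adapted from \cite{GoSh1}.

Throughout this section $U$ is a non-principal ultrafilter on $\omega$, and $\mathcal{A}$ is a base of $U$ of size $\mathfrak{u}$.

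\begin{definition}
\label{bounded} Bounded families.
\begin{enumerate}
\item [$(\aleph)$] $\mathcal{M}$ is the set of non-decreasing $g\in{}^\omega\omega$ with $g(m)\geq m$ for all $m$. A function $t\in\mathcal{M}$ \emph{bounds} $\mathcal{G}\subseteq\mathcal{M}$ if $g\leq_Ut$ for every $g\in\mathcal{G}$.
\item [$(\beth)$] For $A\in\mathcal{A}$ let $h_A(m)=\min\{a\in A:a\geq m\}$. So $h_A\in\mathcal{M}$.
\item [$(\gimel)$] For $e:\omega^n\rightarrow\omega$ define $\bar e\in\mathcal{M}$ by
$\bar e(m)=\max(\{m\}\cup e[\{0,\dots,m\}^n])$.
\item [$(\daleth)$] Let $\rho:\lambda\rightarrow\omega$ be the identity on $\omega$ and zero elsewhere. For $f:\lambda^n\rightarrow\lambda$ let $f^-=(\rho\circ f)\rest\omega^n$, and write $\bar f$ for $\overline{f^-}$.
\end{enumerate}
A set $F$ of operations, on $\omega$ or on $\lambda$, is \emph{bounded} if some $t\in\mathcal{M}$ bounds $\{\bar f:f\in F\}$.
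\end{definition}

The clone $\Op_\lambda$ is not bounded, since $f=(t+1)\circ\rho$ satisfies $\bar f=t+1$. The first part of the next claim is well known, see \cite{BM}.

\begin{claim}
\label{small} The effect of a small base. \newline
Assume $\mathfrak{u}<\mathfrak{d}$.
\begin{enumerate}
\item [$(\aleph)$] Every subset of $\mathcal{M}$ of size less than $\mathfrak{d}$ has a bound.
\item [$(\beth)$] A bounded set of operations on $\omega$ generates a bounded clone.
\end{enumerate}
\end{claim}

\pf
$(\aleph)$ Suppose $\mathcal{G}\subseteq\mathcal{M}$ has no bound, and let $t\in\mathcal{M}$. There are $g\in\mathcal{G}$ and $A\in\mathcal{A}$ such that $t<g$ on $A$. Then $t\leq t\circ h_A\leq g\circ h_A$ everywhere. So $\{g\circ h_A:g\in\mathcal{G},A\in\mathcal{A}\}$ is dominating. Thus $|\mathcal{G}|\cdot\mathfrak{u}\geq\mathfrak{d}$, and hence $|\mathcal{G}|\geq\mathfrak{d}$.

$(\beth)$ Let $t$ witness that $\Phi$ is bounded. Let $t_0$ be the identity, and by $(\aleph)$ let $t_{n+1}$ bound $\{t\circ h_A\circ t_n:A\in\mathcal{A}\}$. Using $(\aleph)$ once more, let $t_\omega$ bound $\{t_n:n<\omega\}$. All these functions are monotone, so by induction the $n$-th iterate satisfies $(t\circ h_A)^n\leq_Ut_n$ for every $A\in\mathcal{A}$.

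Let $e\in\langle\Phi\rangle$ be given by a term of depth $n$ in $e_1,\dots,e_k\in\Phi$. Choose $A\in\mathcal{A}$ on which $\bar e_j\leq t$ for all $j$. Then $\bar e_j\leq\bar e_j\circ h_A\leq t\circ h_A$ everywhere. Induction on the depth gives $\bar e\leq(t\circ h_A)^n$, and hence $\bar e\leq_Ut_\omega$.
\qedref{small}

For a set $F$ of operations and a clone $D$, let $F\circ D$ be the set of all compositions $u(d_1,\dots,d_k)$ with $u\in F$ and $d_1,\dots,d_k\in D$.

\begin{lemma}
\label{flat} Adding operations with values in $\omega$. \newline
Assume $\mathfrak{u}<\mathfrak{d}$. Let $D$ be a bounded clone on $\lambda$, and let $F$ be a set of $\omega$-valued operations on $\lambda$ such that $F\circ D$ is bounded. \newline
\Then\ $\langle D\cup F\rangle$ is bounded.
\end{lemma}

\pf
Let $\Psi$ be the clone on $\omega$ generated by $\{f^-:f\in D\cup(F\circ D)\}$. It is bounded, by Claim \ref{small}. We show by induction on terms that each $n$-ary $f\in\langle D\cup F\rangle$ agrees on $\omega^n$ with some $d(e_1,\dots,e_l)$, where $d\in D$ and $e_1,\dots,e_l\in\Psi$. This suffices, because then $f^-=d^-(e_1,\dots,e_l)\in\Psi$.

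Projections have this form. Suppose that $f_1,\dots,f_k$ have it. Adding dummy variables, we may write $f_j\rest\omega^n=d_j(e_1,\dots,e_l)$ with a common list $e_1,\dots,e_l$. Let $u\in D\cup F$ and $v=u(d_1,\dots,d_k)$, so $u(f_1,\dots,f_k)$ agrees with $v(e_1,\dots,e_l)$ on $\omega^n$. If $u\in D$ then $v\in D$, and this is the required form. If $u\in F$ then $v$ is an $\omega$-valued member of $F\circ D$. Hence $v(e_1,\dots,e_l)=v^-(e_1,\dots,e_l)$ is itself in $\Psi$, and we take the identity as $d$.
\qedref{flat}

\begin{theorem}
\label{neg} A clone with no maximal extension. \newline
Let $\lambda$ be singular, and assume that:
\begin{enumerate}
\item [$(\alpha)$] $\mathfrak{u}<\mathfrak{d}$,
\item [$(\beta)$] $\mathcal{K}$ is a set of binary operations on $\lambda$, and $|\mathcal{K}|<\mathfrak{d}$,
\item [$(\gamma)$] for every $f:\lambda\rightarrow\lambda$ there is $k\in\mathcal{K}$ such that $f(\xi)\in\{k(\xi,n):n<\omega\}$ for all $\xi<\lambda$.
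\end{enumerate}
\Then\ $\Cl(\lambda)$ is not dually atomic.
\end{theorem}

\pf
Let $K$ be the clone generated by $\mathcal{K}$ and one injective binary operation, so $|K|<\mathfrak{d}$. By Claim \ref{small} choose $t\in\mathcal{M}$ which bounds $\{h_A\circ\bar k:A\in\mathcal{A},k\in K\}$. Since $\bar k\leq h_A\circ\bar k$, it also witnesses that $K$ is bounded.

Let $F$ be the set of all $\omega$-valued operations $u$ on $\lambda$ such that $\bar f\leq_Ut$ for every $f\in\{u\}\circ K$. Put $C=\langle K\cup F\rangle$. By Lemma \ref{flat} this clone is bounded, and hence proper. The choice of $t$ ensures that $F$ contains:
\begin{enumerate}
\item [(i)] every operation $u$ such that, for some fixed $j$, $u(x_1,\dots,x_n)\leq\rho(x_j)$ for all arguments (in particular, $\rho\in F$);
\item [(ii)] the operation $h_A\circ\rho$, for every $A\in\mathcal{A}$.
\end{enumerate}

\medskip
\emph{Stage A}: If $D\supseteq C$ is an unbounded clone and $g\in\mathcal{M}$, then some unary $\omega$-valued $d\in D$ satisfies $d(m)\geq g(m)$ for all $m<\omega$.

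Choose an operation $f\in D$, say $n$-ary, and $A\in\mathcal{A}$ such that $\bar f>g$ on $A$. Recall that $g(m)\geq m$. So for each $m\in A$ there are $c_1(m),\dots,c_n(m)\leq m$ with
$$
\rho(f(c_1(m),\dots,c_n(m)))>g(m).
$$
Let each $c_j$ be zero on $\lambda\setminus A$, so $c_j\in F$ by (i). Then $d=\rho\circ f(c_1,\dots,c_n)\circ h_A\circ\rho$ is in $D$, and $d(m)>g(h_A(m))\geq g(m)$ for all $m<\omega$.

\medskip
\emph{Stage B}: If $D\supseteq C$ is an unbounded clone, then $D=\Op_\lambda$.

It suffices to show that each $f:\lambda\rightarrow\lambda$ is in $D$. By $(\gamma)$ there are $k\in K$ and $u:\lambda\rightarrow\omega$ with $f(\xi)=k(\xi,u(\xi))$, so we need only $u\in D$.

By Claim \ref{small} let $g\in\mathcal{M}$ bound $\{\overline{u\circ k'}:k'\in K\}$. We slow $u$ down by setting
$$
v(\xi)=\min\{m<\omega:u(\xi)\leq g(m)\}.
$$
Let $k'\in K$. Whenever $\overline{u\circ k'}(m)\leq g(m)$ we have $\overline{v\circ k'}(m)=m\leq t(m)$, and the set of these $m$ is in $U$. So $v\in F$. The operation $c(\xi,\zeta)=\min\{u(\xi),\rho(\zeta)\}$ is in $F$ as well, by (i). Take $d\in D$ for this $g$ as in Stage A. Then $d(v(\xi))\geq g(v(\xi))\geq u(\xi)$, so $u(\xi)=c(\xi,d(v(\xi)))$ for all $\xi<\lambda$. Thus $u\in D$.

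\medskip
\emph{Stage C}: No maximal clone includes $C$.

Let $D\supseteq C$ be a proper clone. By Stage B it is bounded, say by $s\in\mathcal{M}$. Then $e=(s+1)\circ\rho$ is not in $D$. For every $f\in D$,
$$
\overline{e\circ f}\leq(s+1)\circ\bar f\leq_U(s+1)\circ s .
$$
So $\{e\}\circ D$ is bounded, and by Lemma \ref{flat} so is $\langle D\cup\{e\}\rangle$. This clone lies strictly between $D$ and $\Op_\lambda$.
\qedref{neg}

\begin{corollary}
\label{indep} Independence. \newline
Assume GCH, and let $\lambda$ be singular. \newline
\Then\ $\Cl(\lambda)$ is dually atomic, but in some ccc extension it is not. In particular, if ZFC is consistent then it does not decide whether $\Cl(\aleph_\omega)$ is dually atomic.
\end{corollary}

\pf
The first assertion is part of Corollary \ref{gch}. Force as in Theorem \ref{bs}, with $\nu=\aleph_2$ and $\delta=\lambda^{++}$. Let $\mathcal{K}$ be the set of ground model binary operations on $\lambda$, so $|\mathcal{K}|=\lambda^+<\mathfrak{d}$. By the ccc, for every $f:\lambda\rightarrow\lambda$ in the extension there is a ground model sequence $\langle S_\xi:\xi<\lambda\rangle$ of countable subsets of $\lambda$ with $f(\xi)\in S_\xi$. Enumerating these sets in the ground model gives assumption $(\gamma)$ of Theorem \ref{neg}.
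\qedref{indep}

\section{The symmetric group}

Chains of subgroups give rise to chains of clones. The proof uses Bennett's device of erasing intermediate results by running a computation backwards \cite{Ben}.

\begin{lemma}
\label{transfer} From groups to clones. \newline
Suppose $X$ is a set of infinite cardinality $\lambda$, and $c(\Sym(\lambda))=\lambda^+$. \newline
\Then\ $\Op_X$ is the union of an increasing $\lambda^+$-sequence of proper clones.
\end{lemma}

\pf
Fix an element $0\in X$, and let $\Omega$ be the set of $s\in{}^\omega X$ which are eventually $0$. As $|\Omega|=\lambda$, the group $\Sym(\Omega)$ is the union of an increasing sequence $\langle G_j:j<\lambda^+\rangle$ of proper subgroups.

Say that $\pi\in\Sym(\Omega)$ \emph{computes} the $n$-ary operation $f$ if there is $l\geq n$ with the following property: whenever $s_n=\dots=s_l=0$, the sequence $\pi(s)$ is obtained from $s$ by writing $f(s_0,\dots,s_{n-1})$ in place $n$. We call $n+1,\dots,l$ the auxiliary places. Every $f$ is computed by some permutation, for instance by the one which interchanges $0$ and $f(s_0,\dots,s_{n-1})$ in place $n$.

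We may assume that $G_0$ contains the countably many maps induced by finitely supported permutations of the places, and for each projection a permutation computing it. Let $D_j$ be the set of operations computed by members of $G_j$. These sets increase with $j$, and their union is $\Op_X$.

To see that $D_j$ is a clone, let $f=f_0(f_1,\dots,f_k)$ be $n$-ary with $f_0,\dots,f_k\in D_j$. After conjugation, a computation may use any distinct places for its inputs, output and auxiliary places. We take all auxiliary places above $n+k$. Start from a sequence which is $0$ in these places and in $n,\dots,n+k$. Write the values of $f_1,\dots,f_k$ at $(s_0,\dots,s_{n-1})$ in places $n+1,\dots,n+k$. Apply $f_0$ to them, writing the result in place $n$. Finally, apply the inverses of the first $k$ steps in reverse order. This restores $0$ in places $n+1,\dots,n+k$, since those steps act as specified whatever place $n$ holds. The product is a member of $G_j$ which computes $f$.

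Suppose that $D_j=\Op_X$, and let $\sigma\in\Sym(X)$. Apply a member of $G_j$ which computes $\sigma$, then interchange the first two places, and then apply the inverse of a member of $G_j$ which computes $\sigma^{-1}$. For every $x\in X$ the effect is
$$
(x,0,0,\dots)\mapsto(x,\sigma x,0,\dots)\mapsto(\sigma x,x,0,\dots)\mapsto(\sigma x,0,0,\dots).
$$
So Theorem \ref{mn}$(\beth)$ applies to $G_j$ and $\Sigma=\{(x,0,0,\dots):x\in X\}$. The additional generator lies in some $G_{j'}$ with $j'\geq j$. Then $G_{j'}=\Sym(\Omega)$, a contradiction.
\qedref{transfer}

We return to the set $X=H(\lambda)$ and the notation of Section 2, under the following hypothesis:
\begin{enumerate}
\item [$(\ast)$] $\aleph_0<\kappa=\cf(\lambda)<\lambda$, the sequence $\langle\lambda_i:i<\kappa\rangle$ is continuous, $2^{\lambda_i}=\lambda_i^{++}$ for every $i<\kappa$, and $2^\lambda=\lambda^{++}$.
\end{enumerate}
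It implies that $\lambda$ is a strong limit. Fix an ultrafilter $E$ on $\kappa$ which contains all clubs, and an injection $e_\eta:\eta\rightarrow|\eta|$ for each ordinal $\eta<\lambda$.

\begin{definition}
\label{prod} The products.
\begin{enumerate}
\item [$(\aleph)$] For $\ell\leq2$ let $\Pi_\ell$ be the set of functions $y$ with $\dom(y)\in E$ and $y(i)<\lambda_i^{+\ell}$ for all $i\in\dom(y)$. A family of such functions is \emph{almost disjoint} if any two of its members agree only on a bounded subset of $\kappa$.
\item [$(\beth)$] If $\ell\leq1$ and $y<_Ez$ are in $\Pi_{\ell+1}$, define $y/z\in\Pi_\ell$ by $(y/z)(i)=e_{z(i)}(y(i))$. Its domain is the set of $i$ for which $y(i)<z(i)$.
\item [$(\gimel)$] Let $\langle B_{i,\alpha}:\alpha<\lambda_i^{++}\rangle$ list $\mathcal{P}(\lambda_i)$ without repetitions. For $B\subseteq\lambda$ define $g_B\in\Pi_2$, with domain $\kappa$, by $B\cap\lambda_i=B_{i,g_B(i)}$.
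\end{enumerate}
\end{definition}

An almost disjoint family is linearly ordered by $<_E$. The functions $g_B$ are distinct and form such a family. The next claim is the counting argument behind Silver's theorem, as in Baumgartner and Prikry \cite{BP}. Friedman \cite{Fr} made a related use of Silver's argument in the theory of degrees.

\begin{claim}
\label{silver} Large families are cofinal. \newline
Assume $(\ast)$, and let $\ell\leq1$.
\begin{enumerate}
\item [$(\aleph)$] For every $y\in\Pi_0$ there is a stationary $S\subseteq\dom(y)$ with $y\rest S\in X$.
\item [$(\beth)$] An almost disjoint subfamily of $\Pi_\ell$ has size at most $\lambda^{+\ell}$.
\item [$(\gimel)$] If $\mathcal{Y}\subseteq\Pi_{\ell+1}$ is almost disjoint and $z\in\Pi_{\ell+1}$, then $y\leq_Ez$ for at most $\lambda^{+\ell}$ members $y$ of $\mathcal{Y}$. So if $|\mathcal{Y}|>\lambda^{+\ell}$ then $\mathcal{Y}$ is cofinal in $(\Pi_{\ell+1},<_E)$.
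\end{enumerate}
\end{claim}

\pf
Let $y\in\Pi_0$. Its domain is stationary, and for each limit $i\in\dom(y)$ there is $j<i$ with $y(i)<\lambda_j$. By Fodor's lemma a single $j$ serves on a stationary set $S$. Then $y\rest S\subseteq X_j$, which proves $(\aleph)$. On an almost disjoint family the map $y\mapsto y\rest S$ is injective, so $(\beth)$ holds for $\ell=0$.

For either value of $\ell$, $(\beth)$ implies $(\gimel)$. Indeed, at most one member of $\mathcal{Y}$ equals $z$ modulo $E$, and $y\mapsto y/z$ maps $\{y\in\mathcal{Y}:y<_Ez\}$ injectively onto an almost disjoint subfamily of $\Pi_\ell$.

By $(\gimel)$ for $\ell=0$, an almost disjoint subfamily of $\Pi_1$ is a linear order in which each element has at most $\lambda$ predecessors. Its size is therefore at most $\lambda^+$, and this is $(\beth)$ for $\ell=1$.
\qedref{silver}

Say that a clone \emph{captures} a partial function on $\kappa$ if one of its unary members extends it.

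\begin{lemma}
\label{two} Descending through the two products. \newline
Assume $(\ast)$. \newline
\Then\ there is a finite $F\subseteq\Op_X$ such that every rich clone which includes $F$ and captures $g_B$ for $\lambda^{++}$ sets $B$ equals $\Op_X$.
\end{lemma}

\pf
Fix a bijection $b:\kappa\times X\rightarrow\lambda$. Let $F$ consist of four binary operations which extend the partial maps
$$
(\xi,\eta)\mapsto e_\eta(\xi),\quad(\zeta,\eta)\mapsto e_\eta^{-1}(\zeta),\quad(i,\alpha)\mapsto B_{i,\alpha},\quad(Z,i)\mapsto{\rm rd}(Z,i).
$$
Here ${\rm rd}(Z,i)$ is the unique $x$ with $b(i,x)\in Z$, when there is exactly one such $x$. Let $D$ be a clone as in the statement, and suppose $y<_Ez$ are in $\Pi_1$ or in $\Pi_2$. By the first operation, if $D$ captures $y$ and $z$ then it captures $y/z$. By the second, if $S\subseteq\dom(y/z)$ and $D$ captures $z$ and $(y/z)\rest S$, then it captures $y\rest S$.

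\medskip
\emph{Stage A}: $D$ captures cofinal subfamilies of $\Pi_2$ and of $\Pi_1$.

Let $\mathcal{G}$ be the set of captured functions $g_B$. It has size $\lambda^{++}$, so it is cofinal in $\Pi_2$ by Claim \ref{silver}. Take any $\lambda^+$ members of $\mathcal{G}$. By the same claim they have at most $\lambda^+$ predecessors in $\mathcal{G}$ altogether, so some $g^*\in\mathcal{G}$ lies above all of them. Hence $\mathcal{H}=\{g/g^*:g\in\mathcal{G},\ g<_Eg^*\}$ is an almost disjoint family of $\lambda^+$ captured members of $\Pi_1$. By Claim \ref{silver} it is cofinal in $\Pi_1$.

\medskip
\emph{Stage B}: $D$ captures every $y\in{}^\kappa X$.

Let $B=\{b(i,y(i)):i<\kappa\}$. Choose $g\in\mathcal{G}$ with $g_B<_Eg$, and then $h\in\mathcal{H}$ with $g_B/g<_Eh$. The function $z=(g_B/g)/h$ is in $\Pi_0$, so $z\rest S\in X$ for some stationary $S\subseteq\dom(z)$. Being rich, $D$ captures $z\rest S$. Therefore it captures $(g_B/g)\rest S$, and then $g_B\rest S$.

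Choose $p:\kappa\rightarrow S$ with $b(i,y(i))<\lambda_{p(i)}$ for all $i<\kappa$. As $p\in X$, it is captured too. For every $i<\kappa$ we have
$$
y(i)={\rm rd}(B\cap\lambda_{p(i)},i)={\rm rd}(B_{p(i),g_B(p(i))},i),
$$
so $D$ captures $y$. Now Lemma \ref{short} gives $D=\Op_X$.
\qedref{two}

\begin{theorem}
\label{sym} The cofinality of the symmetric group. \newline
Assume $(\ast)$. \newline
\Then\ $c(\Sym(\lambda))=\lambda^{++}$. This equality also holds after forcing with ${\rm Col}(\omega,\kappa)$, where $\lambda$ has countable cofinality.
\end{theorem}

\pf
In both models $|\Sym(\lambda)|=\lambda^{++}$, so the group is the union of a $\lambda^{++}$-chain of smaller subgroups. By Theorem \ref{mn}$(\aleph)$ it remains to exclude the value $\lambda^+$. By Lemma \ref{transfer} it suffices to show, for some set of size $\lambda$, that an increasing $\lambda^+$-sequence of clones which covers all the operations must reach the full clone. For each $B\subseteq\lambda$ fix a unary $\hat g_B\in\Op_X$ which extends $g_B$.

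Consider first such a sequence on $X$, in the ground model $V$. A tail of it consists of rich clones which include $F$, since only $\lambda$ operations are involved. As $2^\lambda=\lambda^{++}$, one of these clones contains $\hat g_B$ for $\lambda^{++}$ sets $B$. By Lemma \ref{two} it equals $\Op_X$.

Now let $G\subseteq{\rm Col}(\omega,\kappa)$ be generic. The forcing has size $\kappa$, so in $V[G]$ the cardinals above $\kappa$ are preserved and $\lambda$ is a strong limit of cofinality $\omega$. The set $X^*=H(\lambda)^{V[G]}$ includes $X$, and consists of the values $\tau^G$ of the names $\tau\in X$. Given a sequence of clones on $X^*$ as above, we find in the same way a member $D^*$ such that:
\begin{enumerate}
\item [(i)] $D^*$ is rich as a clone on $X^*$, and contains an operation which maps each name $\tau\in X$ to $\tau^G$;
\item [(ii)] the basic operations of $X$ and the members of $F$ extend to members of $D^*$;
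\item [(iii)] $\hat g_B$ extends to a member of $D^*$ for all $B$ in a family $\mathcal{B}\subseteq\mathcal{P}(\lambda)^V$ of size $\lambda^{++}$.
\end{enumerate}
A single condition in $G$ forces $\lambda^{++}$ sets into $\mathcal{B}$, so we may assume $\mathcal{B}\in V$. The operations on $X$ which extend to members of $D^*$ form a clone. By Lemma \ref{two}, applied in $V$, this clone contains every ground model operation on $X$.

Let $y\in{}^\omega(X^*)$. As the forcing has size $\kappa$, there are $z:\kappa\rightarrow X$ in $V$ and $p:\omega\rightarrow\kappa$ in $V[G]$ such that $y(n)=z(p(n))^G$ for all $n$. We have just seen that $z$ extends to a member of $D^*$, and so does $p$, since $p\in X^*$. Thus $y\in\Seq(D^*)$. By Lemma \ref{short}, applied in $V[G]$, we get $D^*=\Op_{X^*}$.
\qedref{sym}

\begin{corollary}
\label{symcor} The question of Sharp and Thomas. \newline
Relative to large cardinals, it is consistent that $c(\Sym(\lambda))=\lambda^{++}$ for every singular $\lambda$ of uncountable cofinality. The same equality is consistent for a singular $\lambda$ of countable cofinality.
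\end{corollary}

\pf
In the model of Theorem \ref{gap} every singular cardinal of uncountable cofinality satisfies $(\ast)$. Apply the two parts of Theorem \ref{sym}.
\qedref{symcor}

Outside the strong limit case we have obtained only a consistency result for clones, since Theorem \ref{neg} needs a large dominating number. So the following is left open:

\begin{question}
\label{last} Does ZFC prove that a singular cardinal $\lambda$ with dually atomic $\Cl(\lambda)$ must be a strong limit?
\end{question}

A natural test case is $\aleph_\omega$ after adding $\aleph_{\omega+1}$ random reals to a model of GCH, where $\mathfrak{d}=\aleph_1$.

\end{document}
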